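\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\arccosh}{arccosh}

\title{Mahler measure is the distance to the cyclotomic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an integer symmetric matrix of Mahler measure $M$ is the sum of a cyclotomic matrix and a matrix of rank $O(\log M)$, whatever its order and the size of its entries.
A version of this holds, with absolute constants, for Hermitian matrices over all totally real and CM fields.
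We deduce a Lehmer inequality with multiplicity: a Hermitian matrix of cyclotomic integers with $k$ eigenvalues outside $[-2,2]$ has normalised Mahler measure at least $c^k$, where $c>1$ is absolute.
We also deduce that every Salem graph is a perturbation of bounded rank of a cyclotomic matrix.
\end{abstract}

\section{Introduction}

Let $K$ be a number field that is totally real or CM, and let $A$ be an $n\times n$ Hermitian matrix over $K$.
For each embedding $\sigma\colon K\to\C$, the \textbf{conjugate} $\sigma A$ is again Hermitian.
We call $A$ \textbf{cyclotomic} if its entries lie in $\mathcal O_K$ and every conjugate has its spectrum in $[-2,2]$.
We do not require the characteristic polynomial $\chi_A$ to lie in $\Z[x]$.
Cyclotomic matrices have been classified over $\Z$ by McKee and Smyth \cite{MS07}, over imaginary quadratic rings by Taylor \cite{Tay11} and Greaves \cite{GreEG}, and over real quadratic rings and their compositum by Greaves \cite{GreRQ}.

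These classifications were made with Lehmer's problem \cite{Leh} in view.
The \textbf{Mahler measure} $M(f)$ of a monic polynomial $f$ is the product of the moduli of its zeros outside the unit circle, and Lehmer asked whether, for $f\in\Z[z]$, the values greater than $1$ are bounded away from $1$.
For $A$ over $\mathcal O_K$, put $R_A(z)=z^n\chi_A(z+1/z)$ and
\[
 m(A)=\frac1{[K:\Q]}\sum_\sigma\log M(R_{\sigma A}).
\]
Thus $m(A)=\log M(R_A)$ when $\chi_A\in\Z[x]$, and $m(A)=0$ exactly when $A$ is cyclotomic.
Dobrowolski \cite{Dob} answered Lehmer's question for the polynomials $R_A$ with $A$ over $\Z$.
The optimal bound $M(R_A)\geqslant1.17628\dots$ for noncyclotomic $A$ is due to McKee and Smyth \cite{MS12}, and was extended to quadratic rings in \cite{Tay12,GT,GreTh}.

The optimal bound is proved by finding a single minimal noncyclotomic submatrix.
It therefore does not improve as $A$ moves further from being cyclotomic, and it says little about matrices of large measure.
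In this paper we show that $m(A)$ is, up to constant factors, a distance from $A$ to the set of cyclotomic matrices.
In particular, every integer symmetric matrix $A$ satisfies
\begin{equation}\label{eq:main}
 \rank(A-B)\leqslant C\,m(A)
\end{equation}
for some cyclotomic integer matrix $B$, where $C$ is absolute.
The existence of a Lehmer gap is the case $Cm(A)<1$ of this inequality.
In general, \eqref{eq:main} shows that the eigenvalues outside $[-2,2]$ contribute on average at least $1/C$ each to $m(A)$, although individually they can be arbitrarily close to $\pm2$.
Our constants are very poor, so we do not recover the bound $1.17628\dots$, and Lehmer's problem for arbitrary polynomials remains open.

There is also a consequence for graph spectra.
Smith \cite{Smi} found the graphs with no eigenvalue outside $[-2,2]$.
The next case is that of the \textbf{Salem graphs}, which have one such eigenvalue, or two if they are bipartite.
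McKee and Smyth \cite{MS05} asked for a description of them.
They found the Salem trees and gave restrictions, depending on the largest eigenvalue, for the general case.
Gumbrell and McKee \cite{GM} classified those that become cyclotomic when one vertex is deleted.
We give a structure theorem that holds uniformly for all Salem graphs, though it is not a complete list.

The main difficulty is that \eqref{eq:main} has content for dense matrices whose entries are exponentially large in $n$.
For these there need be no cyclotomic principal submatrix at all, so excluding subgraphs is of no use.
We first pass to a sparse matrix by taking a suitable Schur complement.
This introduces denominators, and we control them together with the large eigenvalues by a single height.
We then show that a large sparse matrix whose height is locally small belongs to an explicit family.
No computation and none of the earlier classifications is used.

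Section~\ref{sec:excess} introduces the height and its basic properties.
The theorems are collected in Section~\ref{sec:results}, and Section~\ref{sec:proofs} contains their proofs, followed by examples showing their limits.

\section{Excess and interlacing}\label{sec:excess}

Throughout, $K$ is totally real or CM.
We write $\E$ for the average over its embeddings $\sigma$, and $|b|^2=b\bar b$ for $b\in K$.
For a prime ideal $\p$, put $|b|_\p=(N\p)^{-v_\p(b)/[K:\Q]}$.
The product formula is
\[
 \E\log|\sigma b|+\sum_\p\log|b|_\p=0\qquad(b\neq0),
\]
and the Weil height is $h(b)=\E\log^+|\sigma b|+\sum_\p\log^+|b|_\p$.

We identify a Hermitian matrix $A$ with a weighted graph on its index set $V$, in which distinct vertices $u$ and $v$ are adjacent if $A(u,v)\neq0$.
The entry $A(v,v)$ is the \textbf{charge} of $v$.
The \textbf{components} of $A$ are the principal submatrices on the connected components of this graph.
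We write $A[S,T]$ for the submatrix with rows $S$ and columns $T$, and $I_S$ for the diagonal projection onto the coordinates in $S$.

A complex matrix $Y$ has singular values $s_1(Y)\geqslant s_2(Y)\geqslant\cdots$, operator norm $\|Y\|=s_1(Y)$ and Frobenius norm $\|Y\|_2$.
We use the following standard facts \cite[Chapter III]{Bha}.

\begin{theorem}[Interlacing]
If $Y'$ is a submatrix of $Y$, then $s_i(Y')\leqslant s_i(Y)$.
If $Y$ and $Y'$ have the same size, then $s_{i+j-1}(Y+Y')\leqslant s_i(Y)+s_j(Y')$.
In particular, a Hermitian perturbation of rank $r$ changes the number of eigenvalues of a Hermitian matrix outside $[-2,2]$ by at most $r$.
\end{theorem}

For a complex matrix $Y$, put
\[
 e_\infty(Y)=\sum_i\log^+\frac{s_i(Y)}2=\max_{j\geqslant0}\log\bigl(2^{-j}\|{\textstyle\bigwedge^j}Y\|\bigr).
\]
For a matrix $X$ over $K$, let $e_\p(X)$ be the maximum of $\log|\Delta|_\p$ over all minors $\Delta$ of $X$, including the empty minor $1$.
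The \textbf{excess} of $X$ is
\[
 e(X)=\E\,e_\infty(\sigma X)+\sum_\p e_\p(X).
\]
It does not depend on the choice of $K$.

\begin{lemma}\label{lem:excess}
\begin{enumerate}
\item[(a)] Each term of $e$ is nonnegative, is additive over direct sums, and does not increase on passing to a submatrix.
\item[(b)] A Hermitian matrix $A$ over $K$ is cyclotomic if and only if $e(A)=0$. If $A$ is over $\mathcal O_K$, then $e(A)\leqslant m(A)$.
\item[(c)] If $Z$ is the Schur complement of a nonsingular $r\times r$ submatrix of $X$, then $e(Z)\leqslant e(X)+r\log2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) and the first claim of (b) follow from the definitions and interlacing.
An eigenvalue $\lambda$ of $\sigma A$ with $|\lambda|>2$ contributes $\arccosh(|\lambda|/2)\geqslant\log(|\lambda|/2)$ to $\log M(R_{\sigma A})$, which gives the rest of (b).

For (c), put the rows and columns of the submatrix first, and let $\Delta$ be its determinant.
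For every $j\geqslant0$, the matrix $\Delta\bigwedge^jZ$ is a submatrix of $\bigwedge^{j+r}X$. Hence
\begin{equation}\label{eq:schur}
 e_\infty(\sigma Z)\leqslant e_\infty(\sigma X)+r\log2-\log|\sigma\Delta|,\qquad
 e_\p(Z)\leqslant e_\p(X)-\log|\Delta|_\p .
\end{equation}
Now apply the product formula.
\end{proof}

We next describe the large components that will occur.
They are modelled on the infinite families of \cite{MS07,GreRQ}, and the division into columns comes from \cite{MS12}.
A \textbf{column} is a triple $(U,x,y)$, where $U\subseteq V$ has one or two elements, $x,y\in K^V$, and
\[
 xx^*+yy^*=2I_U .
\]
We require either that all entries of $x$ and $y$ on $U$ have modulus $1$, in which case the column is \textbf{ordinary}, or that $|U|=1$ and one of $x,y$ is zero.

A Hermitian matrix $B$ is a \textbf{ladder} if there are columns $(V_i,x_i,y_i)$, indexed by an interval of $\Z$, such that the $V_i$ cover $V$ and
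\begin{equation}\label{eq:ladder}
 I_{V_i}B=x_iy_{i-1}^*+y_ix_{i+1}^*
\end{equation}
for all $i$.
If $i$ is the last index, $x_{i+1}$ stands for one of $0,\pm y_i$.
If $i$ is the first, $y_{i-1}$ stands for one of $0,\pm x_i$.
The interval may be infinite and columns may repeat, so that cycles are included.

\begin{lemma}\label{lem:ladder}
Every conjugate of a ladder has its spectrum in $[-2,2]$.
\end{lemma}

\begin{proof}
Fix an embedding, and suppose that $Bf=\lambda f$ with $|\lambda|>2$.
Put $\alpha_i=|x_i^*f|$, $\beta_i=|y_i^*f|$ and $\varphi_i=\|I_{V_i}f\|^2=(\alpha_i^2+\beta_i^2)/2$.
By \eqref{eq:ladder},
\[
 |\lambda|\varphi_i\leqslant\alpha_i\beta_{i-1}+\beta_i\alpha_{i+1}\leqslant\varphi_i+\tfrac12(\beta_{i-1}^2+\alpha_{i+1}^2).
\]
Summing gives
\[
 2(|\lambda|-2)\sum_{i=a}^b\varphi_i\leqslant(\beta_{a-1}^2-\alpha_a^2)+(\alpha_{b+1}^2-\beta_b^2).
\]
The right side is bounded, so $\sum\varphi_i$ converges.
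Let $a$ and $b$ tend to the ends of the index interval.
Each bracket is nonpositive at a finite end and tends to $0$ at an infinite end.
So every $\varphi_i$ vanishes, and $f=0$.
\end{proof}

\section{Results}\label{sec:results}

\begin{theorem}[Hermitian matrices over totally real and CM fields]\label{thm:all}
There are absolute positive constants $N$, $C_0$ and $\varepsilon_0$ with the following property.
Let $A$ be a Hermitian matrix over a totally real or CM field $K$, and let $0<\varepsilon\leqslant\varepsilon_0$.
Then there is a Hermitian matrix $B$ over $K$ with
\[
 \rank(A-B)\leqslant C_0\,e(A)/\varepsilon ,
\]
such that each component of $B$ either is a ladder, or has order at most $N$ and excess at most $\varepsilon$.
\end{theorem}

Taking $\varepsilon=\varepsilon_0$ and using Lemmas~\ref{lem:excess}(b) and~\ref{lem:ladder}, we obtain the following.

\begin{corollary}
A connected Hermitian matrix $A$ over $\mathcal O_K$ of order greater than $N$ either is cyclotomic or has $m(A)\geqslant\varepsilon_0/C_0$.
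\end{corollary}

Over many fields the small components can be removed.
Call a family of totally real or CM fields a \textbf{Northcott family} if its union has only finitely many elements of Weil height at most $1$.
The fields of degree at most $d$ form such a family, by Northcott's theorem.
So do all composita of quadratic fields, by a theorem of Bombieri and Zannier \cite{BZ}.
The next theorem therefore applies, with a single constant, to all the rings treated in \cite{MS07,Tay11,GreEG,GreRQ}.
For $K=\Q$ it gives \eqref{eq:main}.

\begin{theorem}[Distance to the cyclotomic matrices]\label{thm:northcott}
For each Northcott family there is a constant $C$ with the following property.
If $K$ belongs to the family and $A$ is a Hermitian matrix over $\mathcal O_K$, then there is a cyclotomic matrix $B$ over $\mathcal O_K$ with
\[
 \rank(A-B)\leqslant C\,m(A).
\]
Moreover, with the minimum taken over all cyclotomic $B$ over $\mathcal O_K$ of the same order as $A$,
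\[
 \tfrac12\,m(A)\leqslant\min_B\ \E\sum_i\log\bigl(1+s_i(\sigma A-\sigma B)\bigr)\leqslant C\,m(A).
\]
\end{theorem}

\begin{theorem}[Lehmer's inequality with multiplicity]\label{thm:mult}
For each $d\geqslant1$ there is $c_d>0$ with the following property.
Let $K$ be a totally real or CM field of degree at most $d$ over an abelian number field.
If $A$ is a Hermitian matrix over $\mathcal O_K$, and some conjugate of $A$ has $k$ eigenvalues outside $[-2,2]$, then
\[
 m(A)\geqslant c_d\,k .
\]
\end{theorem}

The case $d=1$ covers all Hermitian matrices of cyclotomic integers.
For graphs, the size of the outlying eigenvalues does not matter.

\begin{theorem}[Charged signed graphs]\label{thm:graphs}
Let $A$ be a symmetric matrix with entries in $\{0,\pm1\}$ that has $k\geqslant1$ eigenvalues outside $[-2,2]$.
Then there is a cyclotomic integer matrix $B$ with $\rank(A-B)\leqslant C_1k\log2k$, where $C_1$ is absolute.
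\end{theorem}

Here the entries of $A-B$ are integers of modulus at most $3$.
If its rank is $r$, it therefore has at most $7^r$ distinct rows.

\begin{corollary}
The adjacency matrix of a Salem graph is the sum of a cyclotomic integer matrix and a matrix that is constant on each block of a partition of the vertices into at most $C_2$ classes, where $C_2$ is absolute.
\end{corollary}

\section{Applying the product formula}\label{sec:proofs}

\subsection{Reduction to sparse matrices}

We pivot on a submatrix that is maximal subject to a constraint.
Pivoting on an extremal submatrix is familiar from low-rank approximation \cite{GoT}; here the product formula bounds the size of the pivot.

\begin{proposition}\label{pro:sparse}
Let $A$ be a Hermitian matrix over $K$.
There are an integer $r\leqslant11e(A)$ and a Hermitian matrix $B_1$ over $K$, with at most $96$ nonzero entries in each row, such that
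\[
 \rank(A-B_1)\leqslant773r\qquad\text{and}\qquad e(B_1)\leqslant9e(A).
\]
\end{proposition}

\begin{proof}
Use the spectral decomposition to write $\sigma A=E_\sigma+L_\sigma$, where $E_\sigma$ carries the eigenvalues of modulus at most $4$ and $L_\sigma$ carries the others.
Then $\rank L_\sigma\leqslant e_\infty(\sigma A)/\log2$.
Put
\[
 w(u,v)=\E\,|E_\sigma(u,v)|^2,\qquad w(S,T)=\sum_{u\in S,\,v\in T}w(u,v).
\]
The function $w$ is symmetric, and $w(u,V)\leqslant16$ for all $u$.
Choose $S,T\subseteq V$, with $|S|=|T|=r$ as large as possible, such that
\[
 P=A[S,T]\text{ is nonsingular}\qquad\text{and}\qquad w(S,T)\leqslant r/2 .
\]
We allow $r=0$. Let $\Delta=\det P$.

We first bound $r$.
Let $\kappa_\sigma=\rank L_\sigma[S,T]$.
By interlacing, $s_{\kappa_\sigma+i}(\sigma P)\leqslant s_i(E_\sigma[S,T])$.
Since $\log t\leqslant(t^2-1)/2$, this gives
\begin{equation}\label{eq:pivot}
 \log|\sigma\Delta|\leqslant\sum_{i\leqslant\kappa_\sigma}\log s_i(\sigma P)+\tfrac12\bigl(\|E_\sigma[S,T]\|_2^2-r+\kappa_\sigma\bigr).
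\end{equation}
The sum on the right is at most $\kappa_\sigma\log2+e_\infty(\sigma A)$, and $\log|\Delta|_\p\leqslant e_\p(A)$ for each $\p$.
The product formula now yields
\[
 0\leqslant\Bigl(2+\frac1{2\log2}\Bigr)e(A)-\frac r4 ,
\]
so $r\leqslant11e(A)$.

Let $Z$ be the Schur complement of $P$ in $A$.
Its entries are
\[
 Z(u,v)=\pm\det A[S\cup\{u\},T\cup\{v\}]/\Delta\qquad(u\notin S,\ v\notin T).
\]
Let $U$ consist of those $u\notin S\cup T$ for which $w(u,T)\leqslant1/6$ and $w(S,u)\leqslant1/6$.
As $w(V,T)$ and $w(S,V)$ are at most $16r$, we have $|V\setminus U|\leqslant194r$.
If $u,v\in U$ and $w(u,v)\leqslant1/6$, then $w(S\cup\{u\},T\cup\{v\})\leqslant(r+1)/2$, so $Z(u,v)=0$ by maximality.
Thus $Z_U=Z[U,U]$ is supported on the symmetric set $\{w>1/6\}$, which has at most $96$ elements in each row.

We have $\rank(A[U,U]-Z_U)\leqslant r$, so $Z_U-Z_U^*$ has rank at most $2r$.
Its row space is spanned by at most $2r$ of its rows, so it has at most $192r$ nonzero columns.
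Remove their indices from $U$ to obtain a set $U'$.
Then $Z[U',U']$ is Hermitian and $|V\setminus U'|\leqslant386r$.
Let $B_1$ be $Z[U',U']$, extended by zeros.
Then $\rank(A-B_1)\leqslant r+2\cdot386r$, and Lemma~\ref{lem:excess} gives $e(B_1)\leqslant e(A)+r\log2\leqslant9e(A)$.
\end{proof}

\subsection{Sparse matrices of locally small excess}

The next lemma lets us treat a matrix of small excess as though it were cyclotomic.
It is a form of the standard auxiliary function argument for heights; compare \cite{Zag}.

\begin{lemma}\label{lem:liouville}
Let $F,F_1,\dots,F_l$ be polynomials with integer coefficients in the entries of an $n\times n$ matrix.
Suppose that $|F(Y)|<1$ for every complex Hermitian $Y$ with $\|Y\|\leqslant2$ at which all the $F_i$ vanish.
Then there is $\varepsilon>0$, independent of $K$, such that $F(X)=0$ for every Hermitian $X$ over $K$ with $e(X)\leqslant\varepsilon$ at which all the $F_i$ vanish.
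\end{lemma}

\begin{proof}
Consider only Hermitian $Y$ at which the $F_i$ vanish.
By compactness, there are $0<\gamma<1$ and $\eta>0$ such that $|F(Y)|\leqslant\gamma$ whenever $\|Y\|\leqslant2+\eta$.
As $F$ grows polynomially, there is $c\geqslant\deg F$ such that $|F(Y)|\leqslant\gamma\max(1,\|Y\|/2)^c$ for all $Y$.
Hence $\log|\sigma F(X)|\leqslant\log\gamma+c\,e_\infty(\sigma X)$.
Also $\log|F(X)|_\p\leqslant c\,e_\p(X)$.
If $F(X)\neq0$, the product formula gives $c\,e(X)\geqslant-\log\gamma$.
\end{proof}

The complex conjugate of an entry of a Hermitian matrix is another entry, so the polynomials may involve complex conjugates.
The next two proofs apply Lemma~\ref{lem:liouville} to a fixed finite list of systems $F,F_1,\dots,F_l$, all with $n\leqslant9000$.
In each case the $F_i$ express the identities already known for the submatrix in question.
Let $\varepsilon_1$ be the least of the resulting values of $\varepsilon$.
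A Hermitian matrix over $K$ is \textbf{locally small} if it has at most $96$ nonzero entries in each row, and each principal submatrix of order at most $9000$ has excess at most $\varepsilon_1$.

An induced path is \textbf{plain} if its charges are zero and its edge-weights have modulus $1$.
We shall use the inequality
\begin{equation}\label{eq:psd}
 \|Gf\|^2\leqslant4f^*Gf\qquad\text{for Hermitian $G$ with spectrum in $[0,4]$.}
\end{equation}

\begin{lemma}\label{lem:plain}
In a locally small matrix, every induced path on $9000$ vertices contains a plain path on $21$ vertices.
\end{lemma}

\begin{proof}
Let $Y$ be a complex Hermitian tridiagonal matrix of order $n$ with $\|Y\|\leqslant2$, charges $a_i$ and edge-weights $b_i$.
After conjugating by a diagonal unitary matrix, we have $0\leqslant b_i\leqslant2$.
Let $f=(1,1,1,\dots)^\top$ and $g=(1,-1,1,\dots)^\top$.
Then $4\sum b_i=f^*Yf-g^*Yg\leqslant4n$, so $\sum(b_i-1)\leqslant1$.
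For $0<b\leqslant2$ we have
\[
 36\log b\leqslant36(b-1)-9(b-1)^2,\qquad
 \log|b^2-1|\leqslant\log(3|b-1|)\leqslant9(b-1)^2-0.84 .
\]
The last step uses $\log t-t^2\leqslant-(1+\log2)/2$.
Hence, for any set $J$ of $45$ edges,
\[
 \Bigl|\prod_i|b_i|^{36}\prod_{i\in J}(|b_i|^2-1)\Bigr|\leqslant\exp(36-45\cdot0.84)<1 .
\]
By Lemma~\ref{lem:liouville}, this product vanishes on the given path.
So at most $44$ of its edges have modulus different from $1$, and it has a subpath on $200$ vertices whose edges all have modulus $1$.

Now suppose that all $b_i=1$.
Apply \eqref{eq:psd} to $2I-Y$ with $f$ and to $2I+Y$ with $g$, and add.
The result is $4+2\sum a_i^2\leqslant16$.
Thus the product of any seven charges has modulus at most $(6/7)^{7/2}<1$.
By Lemma~\ref{lem:liouville}, our subpath has at most six charged vertices, and the claim follows.
\end{proof}

A \textbf{window} in $B$ consists of ordinary columns $(V_i,x_i,y_i)$ for $0\leqslant i\leqslant20$, with the $V_i$ pairwise disjoint, and a vector $x_{21}$ vanishing on $V_{20}$, such that \eqref{eq:ladder} holds for $1\leqslant i\leqslant20$.

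\begin{lemma}\label{lem:extend}
Take a window in a locally small matrix $B$, and suppose that $z=x_{21}$ is nonzero, with support $U$.
Then $U$ is disjoint from $V_1,\dots,V_{20}$, and there are a column $(U,z,y)$ and a vector $t$ such that
\[
 I_UB=zy_{20}^*+yt^* .
\]
Moreover, either $y=0$, or $t=\pm y$, or the column is ordinary and $t$ vanishes on $U$.
\end{lemma}

\begin{proof}
By \eqref{eq:ladder}, the block $B[V_i,V_{20}]$ is zero for $1\leqslant i\leqslant18$ and is $y_{19}x_{20}^*$ for $i=19$.
As $B$ is Hermitian, comparison with \eqref{eq:ladder} for $i=20$ shows that $z$ vanishes on $V_1,\dots,V_{19}$.
This proves the disjointness.

Put $W=V_2\cup\dots\cup V_{20}$, $Q=V\setminus W$ and $H=B[Q,Q]$.
Then $U\subseteq Q$, and \eqref{eq:ladder} gives $B[U,W]=zy_{20}^*$.
It remains to find $H[U,Q]$.

Choose $p_i\in V_i$ for $3\leqslant i\leqslant20$.
These vertices form a plain path, of which only $p_{20}$ has neighbours in $Q$.
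Up to a scalar of modulus $1$, which affects nothing below, $z=B[Q,\{p_{20}\}]$.
We apply Lemma~\ref{lem:liouville} to the principal submatrices on this path, the set $U$, and at most one further vertex $u\in Q$.
For a complex Hermitian matrix $Y$ of the same form with $\|Y\|\leqslant2$, the Schur complements of the path in $2I\pm Y$ are
\[
 G_\pm=2I\pm H-\tfrac{18}{19}zz^* ,
\]
and these have their spectra in $[0,4]$.
The inequalities below refer to such matrices $Y$.
The identities deduced from them by Lemma~\ref{lem:liouville} refer to $B$.

Since $G_++G_-$ is positive semidefinite, $\|z\|^2\leqslant19/9$.
The polynomial $s(s-1)(s-2)$ has modulus less than $1$ on $[0,19/9]$.
So $\|z\|^2$ and each $|z(v)|^2$ lie in $\{0,1,2\}$.
There are three cases:
\begin{enumerate}
\item[(i)] $U=\{v\}$ and $|z(v)|^2=1$;
\item[(ii)] $U=\{v,v'\}$ and $|z(v)|^2=|z(v')|^2=1$;
\item[(iii)] $U=\{v\}$ and $|z(v)|^2=2$.
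\end{enumerate}
In cases (ii) and (iii), $z^*(G_++G_-)z=8/19$.
As $2Hz=G_+z-G_-z$, inequality \eqref{eq:psd} gives $\|Hz\|^2\leqslant16/19$.
So every coordinate of $Hz$ vanishes.
In case (iii) this finishes the proof, with $y=t=0$.

In case (i), let $y$ be the unit vector at $v$.
In case (ii), let $y$ have entries $z(v)$ and $-z(v')$ on $U$.
In both cases $(U,z,y)$ is an ordinary column, and $HI_U=ty^*$ with $t=Hy/\|y\|^2$.
As $H[U,U]$ is Hermitian, $t$ agrees on $U$ with $ay$, where $a$ is the charge of $v$.
Now
\[
 y^*G_\pm y=\tfrac{20}{19}\pm a\quad\text{in case (i)},\qquad y^*G_\pm y=4\pm4a\quad\text{in case (ii)}.
\]
Thus $|a|\leqslant20/19$, whence $|a^3-a|<1$, and so $a\in\{0,\pm1\}$.
If $a=0$, then $t$ vanishes on $U$.
Otherwise one of the matrices $G=G_\pm$ has $y^*Gy\leqslant1/19$, so that $\|Gy\|^2\leqslant4/19$.
For $u\notin U$, the $u$-coordinate of $Gy$ is that of $\pm Hy$.
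These coordinates therefore vanish, and $t=ay$.
\end{proof}

In the last alternative of Lemma~\ref{lem:extend}, discarding the first column and appending the new one gives another window.
So every window extends to a finite or infinite sequence of columns that satisfies \eqref{eq:ladder} for all $i\geqslant1$, with the convention for a last index used in the definition of a ladder.
All its columns are ordinary, except possibly the last.

\begin{proposition}\label{pro:local}
A connected, locally small matrix $B$ of order greater than $N=97^{9100}$ is a ladder.
\end{proposition}

\begin{proof}
The graph of $B$ has degree at most $96$, so it has two vertices at distance $9100$.
A shortest path between them is induced.
By Lemma~\ref{lem:plain}, it contains a shortest path $p_0p_1\dots p_{60}$ in which $p_0\dots p_{20}$ is plain.

Let $B'$ be the principal submatrix on $p_0,\dots,p_{20}$ and all vertices at distance at least $21$ from $p_0$.
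It is locally small.
For $i\leqslant19$, the only neighbours of $p_i$ in $B'$ are those on the path.
So the sets $V_i=\{p_i\}$, for $0\leqslant i\leqslant20$, carry a window in $B'$.
Extend it to a sequence of columns in $B'$.

We claim that $p_i\in V_i$ for $i\leqslant60$.
Suppose that this holds up to some $i$ with $20\leqslant i<60$.
Every vertex of $V_{i-1}$ is adjacent to $p_{i-2}$, and every vertex of $V_i$ is adjacent to $p_{i-1}$.
So neither set contains $p_{i+1}$.
As $p_{i+1}$ is adjacent to $p_i$, equation \eqref{eq:ladder} shows that $V_i$ is not the last column and that $p_{i+1}\in V_{i+1}$.

For $22\leqslant i\leqslant59$, each vertex of $V_i$ is adjacent to both $p_{i-1}$ and $p_{i+1}$, and so lies at distance $i$ from $p_0$ in $B$.
All its neighbours in $B$ therefore belong to $B'$, and \eqref{eq:ladder} holds in $B$ for these $i$.
Hence the columns with $30\leqslant i\leqslant50$ form a window in $B$.
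They also form a window when read backwards, with $x$ and $y$ interchanged.
Extend both windows in $B$, and join the two sequences along these columns.
The resulting sequence satisfies \eqref{eq:ladder} at every index.
The union of its columns is closed under adjacency, so it is all of $V$.
\end{proof}

\subsection{Proofs of the theorems}

We remove the remaining defects together with their neighbours, as is done for a single minimal noncyclotomic subgraph in \cite{MS05}.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $N$ from Proposition~\ref{pro:local}, put $\varepsilon_0=\min(1/4,\varepsilon_1/9000)$, and take $B_1$ from Proposition~\ref{pro:sparse}.
Call a connected set of at most $N$ vertices of $B_1$ \textbf{bad} if its principal submatrix has excess greater than $\varepsilon$.
Choose a maximal family of bad sets that are pairwise disjoint and have no edges between them, and let $q$ be its size.
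The principal submatrix on their union is a direct sum, so $q\varepsilon\leqslant e(B_1)\leqslant9e(A)$.

These sets and their neighbours comprise at most $97Nq$ vertices.
Replace the corresponding rows and columns of $B_1$ by zeros to obtain $B$. Then
\[
 \rank(A-B)\leqslant773r+194Nq\leqslant2000N\,e(A)/\varepsilon .
\]
By maximality, $B$ has no bad set.
So its components of order at most $N$ have excess at most $\varepsilon$.
Also, each principal submatrix of order at most $9000$ has excess at most $9000\varepsilon\leqslant\varepsilon_1$.
The other components are therefore ladders, by Proposition~\ref{pro:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:northcott}]
An entry of a matrix of excess at most $1/4$ has Weil height at most $\log2+1/4<1$.
So, over all fields of the family together, only finitely many matrices have order at most $N$ and excess at most $1/4$.
Choose $\varepsilon\leqslant\varepsilon_0$ smaller than every positive excess among them, and apply Theorem~\ref{thm:all}.
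The matrix $B$ constructed above has no bad set, so all its principal submatrices of order at most $N$ have excess $0$.
Hence $B$ is over $\mathcal O_K$ and its small components are cyclotomic.
So are its other components, by Lemma~\ref{lem:ladder}.
The rank bound follows from $e(A)\leqslant m(A)$.

Now let $B$ be any cyclotomic matrix over $\mathcal O_K$.
Put $X=A-B$, $\rho=\rank X$ and $\delta=\E\sum_i\log(1+s_i(\sigma X))$.
Since
\[
 1+s_i(\sigma X)\leqslant3+s_i(\sigma A)\leqslant5\max(1,s_i(\sigma A)/2),
\]
we have $\delta\leqslant\rho\log5+m(A)$.
With the rank bound, this gives the upper estimate.

The product of the nonzero eigenvalues of $X$ is a nonzero element of $\mathcal O_K$.
As $1+s\geqslant2\sqrt s$, it follows that $\delta\geqslant\rho\log2$.
We also have $s_i(\sigma A)\leqslant2+s_i(\sigma X)$ and $\arccosh(1+s/2)\leqslant\log2+\log(1+s)$.
Only indices $i\leqslant\rho$ contribute to $m(A)$, so $m(A)\leqslant\rho\log2+\delta\leqslant2\delta$.
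\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
We use a theorem of Amoroso and Zannier \cite{AZ}: for each $D$ there is $\eta_D>0$ such that a nonzero algebraic number of degree at most $D$ over an abelian number field either is a root of unity or has Weil height at least $\eta_D$.
Choose $\varepsilon\leqslant\varepsilon_0$ with $\varepsilon+\sqrt{2N\varepsilon}<\eta_{2Nd}$, and take $B$ from Theorem~\ref{thm:all}.

Let $X$ be a component of $B$ of order at most $N$ and excess at most $\varepsilon$.
The polynomial $R_X$ is monic with constant term $1$, and its coefficients are integer combinations of minors of $X$.
By Gauss's lemma, the sum of the Weil heights of its zeros is at most
\[
 \E\log M(R_{\sigma X})+\sum_\p e_\p(X).
\]
For $u\geqslant0$ we have $\cosh(u+\sqrt{2u})\geqslant(1+u)\cosh u\geqslant\exp u$, that is, $\arccosh(\exp u)\leqslant u+\sqrt{2u}$.
Apply this with $u=\log^+(s_i(\sigma X)/2)$.
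By the Cauchy--Schwarz inequality, the displayed quantity is at most $\varepsilon+\sqrt{2N\varepsilon}$.
So all zeros of $R_X$ are roots of unity, and every conjugate of $X$ has its spectrum in $[-2,2]$.

By Lemma~\ref{lem:ladder}, the same now holds for $B$.
Interlacing gives $k\leqslant\rank(A-B)\leqslant C_0\,m(A)/\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Construct $P$, $\Delta$ and $B_1$ as in the proof of Proposition~\ref{pro:sparse}, with $K=\Q$.
We have $\kappa_\sigma\leqslant k$ and $\|P\|\leqslant r$.
If $r\geqslant1$, then \eqref{eq:pivot} gives
\[
 0\leqslant\log|\Delta|\leqslant k\log r+k/2-r/4 .
\]
So $r$ and $\log|\Delta|$ are $O(k\log2k)$, and this is also true if $r=0$.
By \eqref{eq:schur}, $\sum_pe_p(B_1)\leqslant\log|\Delta|$.
By interlacing, $B_1$ has at most $k+773r$ eigenvalues outside $[-2,2]$.

Repeat the proof of Theorem~\ref{thm:all}, now calling a connected set of at most $N$ vertices bad if its excess is positive.
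The matrix on a bad set has either $\sum_pe_p\geqslant\log2$ or an eigenvalue outside $[-2,2]$. Hence
\[
 q\leqslant\log_2|\Delta|+k+773r=O(k\log2k).
\]
The resulting matrix $B$ has $\rank(A-B)\leqslant773r+194Nq$, and all its principal submatrices of order at most $N$ are cyclotomic.
By Proposition~\ref{pro:local} and Lemma~\ref{lem:ladder}, $B$ is cyclotomic.
\end{proof}

\subsection{Limits of the theorems}

\emph{The linear bounds are of the right order.}
A direct sum of $k$ copies of a fixed noncyclotomic matrix has $m(A)$ proportional to $k$ and at least $k$ eigenvalues outside $[-2,2]$ in some conjugate.

\emph{Small components are needed over general fields.}
There are bounded sequences of Salem numbers $\tau$ of unbounded degree \cite{Sal}.
The $1\times1$ matrices $(\tau+1/\tau)$ are not cyclotomic, and their values of $m$ tend to $0$.

\emph{Theorem~\ref{thm:graphs} needs bounded entries.}
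Choose $v\in\mathbb R^n$ such that the products $v_iv_j$ with $i\leqslant j$ are linearly independent over $\Q$.
By Kronecker's approximation theorem, for some large $t$ there is an integer symmetric matrix $A$ with $\|A-tvv^\top-\frac12I\|\leqslant0.1$.
Only one eigenvalue of $A$ lies outside $[0.4,0.6]$.
If $B$ is a cyclotomic integer matrix and $\rank(A-B)=\rho$, then at most $\rho+1$ eigenvalues of $B$ lie outside that interval.
The product of its nonzero eigenvalues is a nonzero integer, so $0.6^{\,n-\rho-1}2^{\rho+1}\geqslant1$.
Thus $\rho\geqslant0.4n-1$.

\emph{The interval matters.}
There are arbitrarily large cubic graphs whose only eigenvalues outside $[-2\sqrt2,2\sqrt2]$ are the simple eigenvalues $\pm3$ \cite{MSS}.
Let $A$ be the adjacency matrix of such a graph on $n$ vertices, and let $B$ be an integer symmetric matrix with $\|B\|\leqslant2\sqrt2$.
The entries of $A-B$ are integers with sum at least $(3-2\sqrt2)n$, so
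\[
 (3-2\sqrt2)n\leqslant\|A-B\|_2^2\leqslant36\rank(A-B).
\]
Hence the analogue of \eqref{eq:main} fails for the interval $[-2\sqrt2,2\sqrt2]$.

\end{document}
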